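\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\sph{\mathbb S^2}
\def\Leb{\mathcal L}
\def\Haus{\mathcal H}
\def\F{\mathcal F}
\def\U{\mathcal U}
\def\eps{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1. #2.}\ }

\begin{document}

\title[Quasiconformal images of a null set]{A null set whose quasiconformal images are all quasiconvex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct a compact set $E\subset\rn$ of Lebesgue measure zero such that, for every quasiconformal map $f$ of $\rn$, any two points of $f(E)$ are joined in $f(E)$ by a curve whose length is comparable to their distance. This answers Bishop's question whether there is a null set all of whose quasiconformal images contain a rectifiable curve. Bishop \cite{B11} had obtained such curves in the plane for maps of small dilatation. For $n\geq 3$ every quasiconformal image of $E$ also contains topological $2$-spheres of finite area.
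\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal map of $\rn$ sends almost every segment to a rectifiable curve. This says nothing about the curves lying in a given set of measure zero, and on such a set rectifiability may be destroyed completely. For example, Bishop \cite{B99} found a quasiconformal map of $\er^3$ under which the image of a plane contains no rectifiable curve. Large families of parallel segments in $\er^2$ whose images have no rectifiable subarcs were constructed by Bishop, Hakobyan and Williams \cite{BHW}. It is natural to ask whether every null set can be treated in this way.

The question arose from the problem of David and Semmes \cite{DS} of describing the weights which are comparable to quasiconformal Jacobians. In their work on that problem, Bonk, Heinonen and Saksman \cite[Question 4.4]{BHS} asked whether for every planar Borel null set $E$ there is a quasiconformal map $f$ whose Jacobian blows up on $E$. Bishop \cite{B07} observed that this is impossible when $f(E)$ contains a non-constant rectifiable curve, since $f^{-1}$ would be constant on the curve. He used the observation to construct an $A_1$ weight which is not comparable to any quasiconformal Jacobian, and he asked whether there is a compact set of area zero such that \emph{every} quasiconformal image of it contains a rectifiable curve (see \cite[Question 4.3]{B07}).

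Two earlier results come close. In \cite{B11} Bishop constructed a Sierpi\'nski carpet of area zero and a number $K_0>1$ such that every $K_0$-quasiconformal image of the carpet contains rectifiable curves. He also showed that the restriction on the dilatation is necessary for this carpet: one of its quasiconformal images contains no such curve. Very recently the question of Bonk, Heinonen and Saksman was answered in \cite{Pre}, by a compact null set $E\subset\rn$ such that for every quasiconformal $f$ the averages of the Jacobian over shrinking balls stay bounded at some point of $E$. As noted there, that proof does not give a rectifiable curve in $f(E)$.

We answer Bishop's question affirmatively in every dimension. Moreover the curves can be found between any two points, with a bound on their length. Recall that $X\subset\rn$ is \emph{$C$-quasiconvex} if any $a,b\in X$ are joined by a curve in $X$ of length at most $C|a-b|$.

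\begin{thm}\label{main}
Let $n\geq2$. There is a compact set $E\subset\rn$ of Lebesgue measure zero, obtained from the closed unit ball by removing open balls with pairwise disjoint closures, such that the following holds for every $K\geq 1$ and every $K$-quasiconformal map $f\colon\rn\to\rn$.
\begin{enumerate}
\item The set $f(E)$ is $C$-quasiconvex, where $C$ depends only on $n$ and $K$.
\item If $n\geq3$, then every non-empty relatively open subset of $f(E)$ contains a topological $2$-sphere of finite Hausdorff measure $\Haus^2$.
\end{enumerate}
\end{thm}

For $n=2$ the set $E$ is a Sierpi\'nski carpet with round holes. We do not know whether (2) has an analogue for spheres of dimension three or more.

Bishop's observation turns the theorem into a statement about Jacobians. Write $\Leb^n$ for Lebesgue measure and let
$$
Z_f=\Big\{x\in\rn:\ \lim_{r\to0}r^{-n}\Leb^n\big(f(B(x,r))\big)=\infty\Big\}.
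$$

\begin{corollary}\label{jac}
Let $d=\min\{2,n-1\}$. Then $\Haus^d(E\setminus Z_f)>0$ for every quasiconformal map $f\colon\rn\to\rn$.
\end{corollary}

Compared with \cite[Theorem 1.1]{Pre}, the corollary gives a large set of points, but it controls only the lower limit of the averages at these points.

\subsection{Overview of the proof}
As in the carpets of \cite{B07,B11}, we use holes which exhaust the volume but are so small and so far apart that a curve can avoid them cheaply. A detour around a ball of radius $\rho$ which starts at distance $\Lambda\rho$ adds only about $\rho/\Lambda$ to the length. The difficulty is to bound the sum of the radii of all the holes which force a detour, when $f$ is far from affine and each detour may lead the curve into new holes.

We surround each hole by a concentric ball, its \emph{collar}, and we group the holes into consecutive blocks. The collars of one block are pairwise disjoint. In the $m$-th block the collar is $A_m$ times larger than the hole, where $A_m\to\infty$ and $\sum A_m^{-n}=\infty$. The divergence of the series gives $\Leb^n(E)=0$. The condition $A_m\to\infty$ ensures that, for any fixed $f$ and large $m$, the image of a hole lies in a round ball $B(p,\rho)$ such that $B(p,6\rho)$ still lies in the image of the collar. The holes of a block come in many different sizes, so the parameter $\Lambda$ can be made as large as we like independently of $A_m$.

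All detours are made in the target, around the round balls. A detour leaves a piece of length at least $2\rho$ in the image of the collar, and no later detour of the same block touches this piece. The extra length can therefore be charged to it. We organize the charging by a decreasing sequence of weights with values in $[1,2]$, chosen so that the weighted length never increases (Proposition~\ref{push}). The argument uses nothing about $f$ except quasisymmetry.

The same weights work for surfaces, because a logarithmic cut-off lifts a two-dimensional plane off a ball at an arbitrarily small cost in area. Here the surface has to be almost flat at the scale of the next holes. We achieve this for all $f$ at once by the compactness of normalized quasiconformal maps (Proposition~\ref{families}).

\section{Preliminaries}

The dimension $n\geq2$ is fixed. Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$, and $\|\cdot\|$ is the supremum norm. Paths are parametrized on $[0,1]$, and $\ell(\gamma)$ is the length of $\gamma$. A path is \emph{polygonal} if it consists of finitely many affine pieces, some of which may be constant.

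\subsection{Properties of quasiconformal maps}
A homeomorphism of $\rn$ onto itself is $K$-quasiconformal if its maximal dilatation in the sense of \cite{V} is at most $K$. We call it \emph{normalized} if it fixes $0$ and $(1,0,\dots,0)$. We need two classical facts. For the first see \cite[Theorem 11.14]{H}, and for the second see \cite[Sections 20, 21 and 37]{V}.

\begin{thm}\label{qs}
For every integer $k\geq1$ there is an increasing homeomorphism $\eta_k$ of $[0,\infty)$, depending only on $n$ and $k$, such that every $k$-quasiconformal map $f\colon\rn\to\rn$ satisfies
\begin{equation}\label{eqqs}
|f(x)-f(z)|\leq\eta_k\Big(\frac{|x-z|}{|y-z|}\Big)|f(y)-f(z)|\qquad\text{for all }x,y,z\text{ with }y\neq z.
\end{equation}
\end{thm}

\begin{thm}\label{compact}
The normalized $k$-quasiconformal maps of $\rn$ form a compact set in the topology of locally uniform convergence, and $f\mapsto f^{-1}$ is continuous on this set.
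\end{thm}

\subsection{Detours around a ball}

\begin{lemma}\label{detour}
Let $\delta>0$ and $\Lambda\geq\max\{6,1+4/\delta\}$. Let $a,b\in\partial B(p,\Lambda\rho)$ and suppose that the segment $[a,b]$ meets $B(p,\rho)$. Then $a$ and $b$ are joined in $\overline B(p,\Lambda\rho)\setminus B(p,\rho)$ by a polygonal path of length at most $|a-b|+\delta\rho$ which has a subpath of length at least $2\rho$ in $B(p,6\rho)$.
\end{lemma}

\begin{proof}
We may assume that $p=0$ and $\rho=1$, and work in a plane containing $0$, $a$ and $b$. In suitable coordinates $a=(-l,h)$ and $b=(l,h)$, where $0\leq h<1$ and $l\geq\Lambda-1$. Go from $a$ to $(0,2)$ and then to $b$ along segments. This path stays in $\overline B(0,\Lambda)$ and its length is
$$
2\sqrt{l^2+(2-h)^2}\leq 2l+4/l\leq|a-b|+\delta.
$$
Its points with $|x_1|\leq1$ satisfy $1<2-2/l\leq x_2\leq2$. Hence the path misses $B(0,1)$, and these points form the required subpath.
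\end{proof}

\begin{lemma}\label{lift}
Let $n\geq3$ and $\delta>0$. There is $\Lambda(\delta)\geq6$ with the following property. For every smooth embedding $u\colon\sph\to\rn$ there is $\rho(u)>0$ such that, whenever $0<\rho\leq\rho(u)$ and $\Sigma=u(\sph)$ meets $\overline B(p,\rho)$, there is a smooth embedding $u'$ with image $\Sigma'$ satisfying
\begin{enumerate}
\item $u'=u$ outside a compact subset of $V=u^{-1}\big(B(p,\Lambda(\delta)\rho)\big)$, and $u'(V)\subset B(p,\Lambda(\delta)\rho)$,
\item $\Sigma'\cap\overline B(p,\rho)=\emptyset$,
\item $\Haus^2(\Sigma')\leq\Haus^2(\Sigma)+\delta\rho^2$ and $\Haus^2\big(\Sigma'\cap B(p,6\rho)\big)\geq2\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $T>2$ and a smooth $\chi\colon\er^2\to[0,1]$ such that $\chi(x)=1$ for $|x|\leq2$, $\chi(x)=0$ for $|x|\geq T$ and $\int|D\chi|^2<\delta/9$. Indeed, for large $t$ it suffices to mollify the truncation to $[0,1]$ of $\log(t/|x|)/\log(t/3)$, whose Dirichlet integral is $2\pi/\log(t/3)$. Put $\Lambda=\Lambda(\delta)=T+6$.

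Choose $q\in\Sigma\cap\overline B(p,\rho)$. Move $q$ to the origin, rotate its tangent plane to $\er^2\times\{0\}$ and dilate by $1/\rho$. Now $\rho=1$ and $|p|\leq1$. Let $0<\tau<1$. Since $\Sigma$ is compact, smooth and embedded, we can choose $\rho(u)$, independently of $q$, so small that in $B(0,2\Lambda)$ the rescaled surface coincides with the graph of a smooth map $g\colon\{|x|<2\Lambda\}\to\er^{n-2}$ with $|g|+|Dg|\leq\tau$. Fix a unit vector $e\in\er^{n-2}$ and define $u'$ by moving the point $(x,g(x))$ to $(x,g(x)+3\chi(x)e)$ for $|x|\leq T$.

Both of these points lie in $B(p,\Lambda)$, where the new surface is again a graph. So $u'$ is an embedding and (1) holds. Over the disc $|x|\leq2$ the new graph has height at least $3-\tau>2$. Hence $\Sigma'$ misses $\overline B(0,2)\supset\overline B(p,1)$, which is (2). The part of the new graph over the unit disc lies in $B(0,5)\subset B(p,6)$ and has area at least $\pi$. Finally, as $\tau\to0$, the change of area tends, uniformly in $g$, to
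$$
\int_{\er^2}\Big(\sqrt{1+9|D\chi|^2}-1\Big)\leq\frac92\int_{\er^2}|D\chi|^2<\frac\delta2 .
$$
So (3) holds if $\tau$ is small enough in terms of $n$ and $\delta$.
\end{proof}

\section{Construction of the set $E$}\label{secE}

\subsection{Holes and collars}
For every integer $m\geq1$ put
$$
A_m=10\,m^{1/n},\qquad\kappa_m=1+\frac1m,\qquad\delta_m=\kappa_m-\kappa_{m+1}.
$$
Fix $\Lambda_m\geq\max\{6,1+4/\delta_m\}$. If $n\geq3$, require also that $\Lambda_m\geq\Lambda(\delta_m)$. Then choose $M_m$ and a positive integer $N_m$ such that
\begin{equation}\label{param}
M_m\geq2A_m,\qquad\eta_m\Big(\frac2{M_m}\Big)<\frac1{\Lambda_m},\qquad\Big(1-\theta\,\frac{A_m^n}{M_m^n}\Big)^{N_m}\leq\frac12,
\end{equation}
where $\theta=\frac12\,3^{-n}\Leb^n(B(0,1))$. We call the positive integers \emph{levels} and split them into consecutive \emph{blocks} with $N_1,N_2,\dots$ elements. The number of the block containing $j$ is $m(j)$.

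At level $j$, with $m=m(j)$, we choose a radius $r_j>0$ and a finite set of centres $C_j$. We write $R_j=M_mr_j$ and associate with every $c\in C_j$ the balls
$$
H_c=B(c,r_j),\qquad P_c=B(c,A_mr_j),\qquad W_c=B(c,R_j).
$$
The first is the \emph{hole} and the second is the \emph{collar}. The third is the region in which detours around the hole will take place. Set $E_0=\overline B(0,1)$, $r_0=1$ and
$$
E_j=E_{j-1}\setminus\bigcup_{c\in C_j}H_c,\qquad E=\bigcap_{j}E_j .
$$

Suppose that the levels below $j$ have been chosen. Let $U_j$ be the interior of $E_{j-1}$ minus the closed collars of the earlier levels \emph{of the same block}. Given $R_j$, let $C_j$ consist of the points $c$ of the lattice $3R_j\mathbb Z^n$ with $\overline B(c,R_j)\subset U_j$. The balls $\overline W_c$, $c\in C_j$, are then pairwise disjoint subsets of $U_j$. We take $R_j$ so small that
\begin{equation}\label{scales}
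R_j\leq\frac{r_{j-1}}{100}\qquad\text{and}\qquad\sum_{c\in C_j}\Leb^n(W_c)\geq\theta\,\Leb^n(U_j).
\end{equation}
Every sufficiently small $R_j$ will do, because $U_j$ is open and so $\#C_j\,(3R_j)^n\geq\frac12\Leb^n(U_j)$ for small $R_j$. The results of this section and the next hold for any choice of radii satisfying \eqref{scales}. A further smallness condition is imposed in Section~\ref{secS}. From \eqref{scales} we get
\begin{equation}\label{tail}
\sum_{i>j}2R_i<3R_{j+1}<r_j\qquad\text{for all }j\geq0.
\end{equation}

\begin{lemma}\label{null}
We have $\Leb^n(E)=0$. Two distinct holes of levels at most $j$ have distance greater than $R_j/2$ from each other and from $\partial B(0,1)$.
\end{lemma}

\begin{proof}
Let the $m$-th block be $\{j+1,\dots,j+N_m\}$. Then $\Leb^n(U_{j+1})=\Leb^n(E_j)$. By \eqref{scales}, the collars of each level $i$ of the block occupy at least the fraction $\theta A_m^n/M_m^n$ of $U_i$. So by \eqref{param} the collars of the block, which are pairwise disjoint subsets of $E_j$, have total measure at least $\frac12\Leb^n(E_j)$. Each hole occupies the fraction $A_m^{-n}$ of its collar, whence
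$$
\Leb^n(E_{j+N_m})\leq\Big(1-\frac1{2\cdot10^n\,m}\Big)\Leb^n(E_j).
$$
The product of these factors over all $m$ is zero.

If $c\in C_i$, then $W_c$ lies in $B(0,1)$ and meets no hole of level at most $i$ other than $H_c$. The second claim follows, since $R_i-r_i>R_i/2\geq R_j/2$ for $i\leq j$.
\end{proof}

\subsection{Weights and admissible maps}
For $c\in C_j$ let $\frac12P_c=B(c,A_{m(j)}r_j/2)$. Fix a continuous $\beta_c\colon\rn\to[0,1]$ which equals $1$ on $\frac12P_c$ and vanishes outside $P_c$. Put $w_0=2$ and, for $j\geq1$ and $m=m(j)$,
$$
w_j=\kappa_m-\delta_m\sum_{\substack{i\leq j\\ m(i)=m}}\ \sum_{c\in C_i}\beta_c .
$$

\begin{lemma}\label{weights}
The functions $w_j$ are continuous and $1\leq w_j\leq w_{j-1}\leq2$. If $c\in C_j$ and $m=m(j)$, then
$$
w_j\leq\kappa_m\leq w_{j-1}\ \text{ on }W_c\qquad\text{and}\qquad w_j=\kappa_m-\delta_m\ \text{ on }\tfrac12P_c .
$$
\end{lemma}

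\begin{proof}
The collars of one block are disjoint. Hence $\kappa_{m+1}\leq w_j\leq\kappa_m$ everywhere, and $w_j=\kappa_m-\delta_m$ on $\frac12P_c$. If $j$ is the first level of its block, then $w_{j-1}\geq\kappa_m$ everywhere. Otherwise $w_j\leq w_{j-1}$ by definition, and $w_{j-1}=\kappa_m$ on $W_c$ because $W_c\subset U_j$.
\end{proof}

\begin{definition}
A map $f\colon\rn\to\rn$ is \emph{admissible at level $j$} if it is $k$-quasiconformal for some integer $k\leq m(j)$ with $\eta_k(4/A_{m(j)})<1/6$.
\end{definition}

A map which is admissible at one level is admissible at all higher levels. Since $A_m\to\infty$, for every $K$ there is a level $j_0=j_0(n,K)$ at which all $K$-quasiconformal maps are admissible.

Given $f$ and $c\in C_j$, we write
$$
p_c=f(c),\qquad\rho_c=\max_{|x-c|\leq2r_j}|f(x)-p_c|,\qquad D_c=B(p_c,\Lambda_{m(j)}\rho_c).
$$
Thus $f(\overline B(c,2r_j))\subset\overline B(p_c,\rho_c)$. Since $f$ is an open map, the same inclusion holds for the open balls.

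\begin{lemma}\label{target}
Let $f$ be admissible at level $j$, let $m=m(j)$ and let $c\in C_j$. Then $\overline D_c\subset f(W_c)$. In particular the balls $\overline D_c$, $c\in C_j$, are pairwise disjoint. Moreover
\begin{equation}\label{discount}
\begin{aligned}
&w_j\circ f^{-1}\leq\kappa_m\leq w_{j-1}\circ f^{-1}&&\text{on }\overline D_c,\\
&w_j\circ f^{-1}=\kappa_m-\delta_m&&\text{on }B(p_c,6\rho_c).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The map $f$ is $m$-quasiconformal. If $y\notin W_c$, then \eqref{eqqs} and \eqref{param} give
$$
\rho_c\leq\eta_m(2/M_m)\,|f(y)-p_c|<\Lambda_m^{-1}|f(y)-p_c|,
$$
so $f(y)\notin\overline D_c$. In the same way, if $y\notin\frac12P_c$, then $\rho_c\leq\eta_k(4/A_m)|f(y)-p_c|<\frac16|f(y)-p_c|$. Hence $B(p_c,6\rho_c)\subset f(\frac12P_c)$, and \eqref{discount} follows from Lemma~\ref{weights}.
\end{proof}

\section{Construction of rectifiable curves in $f(E)$}

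We first show that a polygonal path can be moved off the images of all sufficiently small holes while its length at most doubles.

\begin{prop}\label{push}
Let $f$ be admissible at level $j$ and let $\gamma$ be a polygonal path in $\rn$. Then there is a path $\tilde\gamma$ such that
$$
\ell(\tilde\gamma)\leq2\ell(\gamma),\qquad\|f^{-1}\circ\tilde\gamma-f^{-1}\circ\gamma\|<3R_{j+1},
$$
and $f^{-1}\circ\tilde\gamma$ meets no hole of level greater than $j$.
\end{prop}

\begin{proof}
Starting from $\gamma_j=\gamma$, we construct polygonal paths $\gamma_i$, $i>j$, such that
\begin{gather}
\|f^{-1}\circ\gamma_i-f^{-1}\circ\gamma_{i-1}\|\leq2R_i,\label{c1}\\
f^{-1}\circ\gamma_i\text{ does not meet }B(c,2r_i)\text{ for any }c\in C_i,\label{c2}\\
\int_{\gamma_i}w_i\circ f^{-1}\,ds\leq\int_{\gamma_{i-1}}w_{i-1}\circ f^{-1}\,ds.\label{c3}
\end{gather}

\step{1}{Definition of $\gamma_i$}
Let $m=m(i)$. For each $c\in C_i$ the set $\gamma_{i-1}^{-1}(D_c)$ has finitely many components, since $\gamma_{i-1}$ is polygonal and $D_c$ is convex. We change the path on every such component $I$ and nowhere else.

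If $I$ contains $0$ or $1$, we make the path constant on $I$, with a value in $\partial D_c$. This value is determined by continuity, unless $I=[0,1]$, in which case it is arbitrary. Otherwise the endpoints of $I$ are mapped to points $a,b\in\partial D_c$. If the segment $[a,b]$ misses $B(p_c,\rho_c)$, we replace $\gamma_{i-1}|_I$ by this segment. If not, we replace it by the detour from Lemma~\ref{detour} with $\delta=\delta_m$ and $\Lambda=\Lambda_m$.

In all cases the old and the new piece lie in $\overline D_c\subset f(W_c)$, which gives \eqref{c1}. As the balls $\overline D_c$ are disjoint, the new path $\gamma_i$ misses every $B(p_c,\rho_c)$, which gives \eqref{c2}.

\step{2}{The weighted length does not increase}
On the unchanged part of the path we use $w_i\leq w_{i-1}$. A constant piece contributes nothing to the left side of \eqref{c3}. For any other component $I$, the old piece contributes at least $\kappa_m|a-b|$ to the right side, by \eqref{discount}. Again by \eqref{discount}, the segment contributes at most $\kappa_m|a-b|$ to the left side, and the detour contributes at most
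$$
\kappa_m\big(|a-b|+\delta_m\rho_c\big)-2\rho_c\delta_m\leq\kappa_m|a-b|,
$$
because $\kappa_m\leq2$. This proves \eqref{c3}.

\step{3}{Passage to the limit}
Since the weights take values in $[1,2]$, \eqref{c3} gives $\ell(\gamma_i)\leq2\ell(\gamma)$ for all $i$. By \eqref{c1} and \eqref{tail}, the paths $f^{-1}\circ\gamma_i$ converge uniformly to a path $\alpha$, and
$$
\|\alpha-f^{-1}\circ\gamma_i\|<3R_{i+1}<r_i\qquad\text{for all }i\geq j.
$$
Together with \eqref{c2}, this shows that $\alpha$ meets no hole of level $i>j$. The paths $\gamma_i$ converge to $\tilde\gamma=f\circ\alpha$, and the lower semicontinuity of length completes the proof.
\end{proof}

The remaining holes are avoided in the source, where they are round.

\begin{lemma}\label{clear}
Let $j\geq1$, $0<s\leq R_j/4$ and $x,y\in E$. There is a path of length at most $\frac\pi2(|x-y|+2s)$, starting in $\overline B(x,s)$ and ending in $\overline B(y,s)$, such that $B(z,s)\subset E_j$ for each of its points $z$.
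\end{lemma}

\begin{proof}
Increase the radius of every hole of level at most $j$ by $s$. By Lemma~\ref{null}, the closures of the enlarged balls are pairwise disjoint and lie in $B(0,1-s)$. Let $G$ be $\overline B(0,1-s)$ minus the enlarged open balls. Then $B(z,s)\subset E_j$ for all $z\in G$. A point of $E\setminus G$ is moved into $G$ by a radial displacement of size at most $s$, either onto the boundary of an enlarged ball or onto $\partial B(0,1-s)$. So there are $x'\in G\cap\overline B(x,s)$ and $y'\in G\cap\overline B(y,s)$. In the segment $[x',y']$, replace each chord of an enlarged ball by a shortest arc on its boundary sphere. The resulting path lies in $G$ and has length at most $\frac\pi2|x'-y'|$.
\end{proof}

\begin{thm}\label{curves}
For every $K\geq1$ there is $C$ such that $f(E)$ is $C$-quasiconvex for every $K$-quasiconformal map $f\colon\rn\to\rn$.
\end{thm}

\begin{proof}
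Write $\eta=\eta_{\lceil K\rceil}$ and $j_0=j_0(n,K)$. Fix $0<\tau\leq R_{j_0}/8$ with $\eta(2\tau)\leq1/4$, and put
$$
N=\lceil200\,\tau^{-2}\rceil,\qquad L=4N\eta(6).
$$
These numbers do not depend on $f$. We first prove the following claim: for all distinct $a,b\in f(E)$ there is a path in $f(E)$ of length at most $L|a-b|$ whose endpoints lie within $|a-b|/4$ of $a$ and of $b$, respectively. Write $a=f(x)$, $b=f(y)$ and $t=|x-y|\leq2$.

\step{1}{Choice of the scale}
Let $j\geq0$ be the least integer with $10R_{j+1}\leq\tau t$. As $\tau t\leq R_{j_0}/4$, we have $j\geq j_0$. So $f$ is admissible at level $j$, and $10R_j>\tau t$. The number $s=\min\{\tau t,R_j/4\}$ satisfies
\begin{equation}\label{sscale}
\tau t/40\leq s\leq\tau t\qquad\text{and}\qquad10R_{j+1}\leq s\leq R_j/4 .
\end{equation}

\step{2}{A polygonal path in the target}
The path given by Lemma~\ref{clear} has length at most $5t$. Divide it into $N$ parts of equal length by points $z_0,\dots,z_N$. Then
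$$
|z_{i+1}-z_i|\leq5t/N\leq\tau s\qquad\text{and}\qquad|z_i-x|\leq6t .
$$
Let $\gamma$ be the polygonal path with vertices $f(z_0),\dots,f(z_N)$. By \eqref{eqqs} we have $|f(z_i)-a|\leq\eta(6)|a-b|$, so $\ell(\gamma)\leq2N\eta(6)|a-b|$. If $|z-z_i|\geq s/2$, then \eqref{eqqs} also gives
$$
|f(z_{i+1})-f(z_i)|\leq\eta(2\tau)\,|f(z)-f(z_i)|<|f(z)-f(z_i)|,
$$
so $f(z)$ is not on the segment $[f(z_i),f(z_{i+1})]$. Therefore $f^{-1}\circ\gamma$ lies in the union of the balls $B(z_i,s/2)$.

\step{3}{Proof of the claim}
Let $\tilde\gamma$ be given by Proposition~\ref{push}. Its length is at most $L|a-b|$. By \eqref{sscale} we have $3R_{j+1}<s/2$, so $f^{-1}\circ\tilde\gamma$ lies in the union of the balls $B(z_i,s)$, hence in $E_j$. It misses all holes of higher level, and so it lies in $E$. Its endpoints are within $2s\leq2\tau t$ of $x$ and of $y$. By \eqref{eqqs}, the endpoints of $\tilde\gamma$ are within $\eta(2\tau)|a-b|\leq|a-b|/4$ of $a$ and of $b$.

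\step{4}{Filling the gaps}
We finish with a standard iteration. Apply the claim to the two gaps left at $a$ and $b$, then to the new gaps, and so on. After $i$ rounds we have paths in $f(E)$ of total length at most $2L|a-b|$, and at most $2^i$ gaps, each of size at most $4^{-i}|a-b|$ and with endpoints in $f(E)$. Bridging the gaps by segments gives a path from $a$ to $b$ of length at most $(2L+2^{-i})|a-b|$ which stays within $4^{-i}|a-b|$ of $f(E)$. Parametrize these paths with constant speed. By the Arzel\`a--Ascoli theorem a subsequence converges to a path from $a$ to $b$ of length at most $2L|a-b|$, and this path lies in the closed set $f(E)$.
\end{proof}

\section{Construction of spheres of finite area in $f(E)$}\label{secS}

Let $n\geq3$. Denote by $\F_j$ the set of normalized maps which are admissible at level $j$. These sets increase with $j$, and by Theorem~\ref{compact} they are compact (the first ones may be empty). For a smooth embedding $u\colon\sph\to\rn$ put
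$$
I_j(u,f)=\int_{u(\sph)}w_j\circ f^{-1}\,d\Haus^2 .
$$
Since $w_j$ is continuous, $I_j(u,\cdot)$ is continuous on each $\F_i$. As usual, $\Haus^2_\eps$ denotes the approximation of $\Haus^2$ defined by covers with sets of diameter at most $\eps$.

\begin{prop}\label{families}
The radii $R_j$ in Section~\ref{secE} can be chosen together with numbers $\sigma_j>0$ and finite families $\U_j$ of smooth embeddings $\sph\to\rn$, starting from $\sigma_0=1$ and $\U_0=\emptyset$, so that the following holds for all $j\geq1$.
\begin{enumerate}
\item We have $\sigma_j\leq\sigma_{j-1}/2$. If $u\in\U_{j-1}$, then $|u(\xi)-u(\zeta)|>4\sigma_j$ whenever $|\xi-\zeta|\geq1/j$, and the closed $2\sigma_j$-neighbourhood $X$ of $u(\sph)$ satisfies $\Haus^2_{1/j}(X)\leq\Haus^2(u(\sph))+1$.
\item For every $u\in\U_{j-1}$ and $f\in\F_j$ there is $u'\in\U_j$ such that
\begin{equation}\label{succ}
\begin{gathered}
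\|u'-u\|<\sigma_j,\qquad\|f^{-1}\circ u'-f^{-1}\circ u\|<2R_j,\\
f^{-1}(u'(\sph))\cap\overline B(c,2r_j)=\emptyset\quad\text{for all }c\in C_j,\\
I_j(u',f)<I_{j-1}(u,f)+2^{-j}.
\end{gathered}
\end{equation}
\item For every $c\in C_j$ and $f\in\F_j$ there is $u\in\U_j$ such that $f^{-1}(u(\sph))\subset B(c,3r_j)\setminus\overline B(c,2r_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that all choices below level $j$ have been made, and let $m=m(j)$.

\step{1}{Choice of $\sigma_j$ and $R_j$}
Each compact set $u(\sph)$, $u\in\U_{j-1}$, can be covered by open sets of diameter less than $1/j$ for which the sum in the definition of $\Haus^2_{1/j}$ is less than $\Haus^2(u(\sph))+1$. Such a cover also covers a neighbourhood of $u(\sph)$. Since $\U_{j-1}$ is a finite family of embeddings, (1) holds for a sufficiently small $\sigma_j$.

The family $\F_j$ is equicontinuous on $\overline B(0,1)$. So we can take $R_j$ so small that \eqref{scales} holds and
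\begin{equation}\label{small}
\rho_c\leq\rho(u)\qquad\text{and}\qquad2\Lambda_m\rho_c<\sigma_j
\end{equation}
for all $f\in\F_j$, $c\in C_j$ and $u\in\U_{j-1}$, where $\rho(u)$ is given by Lemma~\ref{lift} with $\delta=\delta_m$. This fixes level $j$.

\step{2}{An embedding $u'$ for a single map}
Fix $u\in\U_{j-1}$ and $f\in\F_j$, and write $\Sigma=u(\sph)$. For every $c\in C_j$ such that $\Sigma$ meets $\overline B(p_c,\rho_c)$, apply Lemma~\ref{lift} to $u$ and this ball. The changes take place in the pairwise disjoint balls $D_c$, so they can be made simultaneously. They give a smooth embedding $u'$ whose image $\Sigma'$ misses every $\overline B(p_c,\rho_c)$. The first two lines of \eqref{succ} follow from \eqref{small} and the inclusions $\overline D_c\subset f(W_c)$ and $f(\overline B(c,2r_j))\subset\overline B(p_c,\rho_c)$. In each ball $D_c$ where a change was made, \eqref{discount} and $\kappa_m\leq2$ give
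$$
\begin{aligned}
\int_{\Sigma'\cap D_c}w_j\circ f^{-1}\,d\Haus^2
&\leq\kappa_m\big(\Haus^2(\Sigma\cap D_c)+\delta_m\rho_c^2\big)-2\rho_c^2\delta_m\\
&\leq\kappa_m\Haus^2(\Sigma\cap D_c)\leq\int_{\Sigma\cap D_c}w_{j-1}\circ f^{-1}\,d\Haus^2 .
\end{aligned}
$$
Outside these balls the surfaces agree and $w_j\leq w_{j-1}$. So $I_j(u',f)\leq I_{j-1}(u,f)$, and \eqref{succ} holds.

\step{3}{Reduction to finitely many embeddings}
For fixed $u$ and $u'$, the maps $f\in\F_j$ satisfying \eqref{succ} form an open subset of $\F_j$, by the continuity of $f\mapsto f^{-1}$. For fixed $u$, these open sets cover $\F_j$ by Step 2. By compactness, finitely many $u'$ suffice for each $u\in\U_{j-1}$, and we put them into $\U_j$. This gives (2).

For given $c$ and $f$, the inclusion in (3) holds for any round sphere contained in the open set $f(B(c,3r_j)\setminus\overline B(c,2r_j))$. For a fixed sphere the inclusion is again an open condition on $f$. So (3) is achieved by adding finitely many round spheres to $\U_j$.
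\end{proof}

\begin{thm}\label{spheres}
Let $n\geq3$ and let the radii be chosen as in Proposition~\ref{families}. If $f\colon\rn\to\rn$ is quasiconformal, $x\in E$ and $\eps>0$, then $f(E\cap B(x,\eps))$ contains a topological $2$-sphere of finite $\Haus^2$ measure.
\end{thm}

\begin{proof}
After composing with a similarity we may assume that $f$ is normalized. For every $i$ the set $E_i\cap B(x,\eps/2)$ has positive measure, since $E_i$ is the closure of its interior. As $\Leb^n(E)=0$, the ball $B(x,\eps/2)$ meets holes of arbitrarily high level. So there are $j$ and $c\in C_j$ with $f\in\F_j$ and $W_c\subset B(x,\eps)$.

Take $u_j\in\U_j$ from Proposition~\ref{families}(3). Applying part (2) repeatedly we obtain $u_i\in\U_i$ for all $i>j$. These maps converge uniformly to a map $u$, and
$$
\|u-u_i\|\leq2\sigma_{i+1},\qquad\Haus^2(u_i(\sph))\leq I_i(u_i,f)\leq I_j(u_j,f)+1\qquad\text{for all }i\geq j.
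$$
Part (1), at level $i+1$, now shows that $u(\xi)\neq u(\zeta)$ if $|\xi-\zeta|\geq1/(i+1)$, and that $\Haus^2_{1/(i+1)}(u(\sph))\leq I_j(u_j,f)+2$. Letting $i\to\infty$, we see that $u$ is a topological embedding with $\Haus^2(u(\sph))<\infty$.

By \eqref{succ} and \eqref{tail}, $\|f^{-1}\circ u-f^{-1}\circ u_i\|<r_i$ for all $i\geq j$. For $i=j$ this gives
$$
f^{-1}(u(\sph))\subset B(c,4r_j)\setminus H_c\subset W_c\setminus H_c\subset E_j\cap B(x,\eps).
$$
For $i>j$ it shows, together with the second line of \eqref{succ}, that $f^{-1}(u(\sph))$ misses the holes of level $i$. Hence $f^{-1}(u(\sph))\subset E\cap B(x,\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix the radii once for each $n$: by Proposition~\ref{families} if $n\geq3$, and subject only to \eqref{scales} if $n=2$. By Lemma~\ref{null}, $E$ has measure zero and the holes have pairwise disjoint closures. Statement (1) is Theorem~\ref{curves} and statement (2) is Theorem~\ref{spheres}.
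\end{proof}

\begin{proof}[Proof of Corollary~\ref{jac}]
Let $f$ be $k$-quasiconformal and let $g=f^{-1}$. By Theorem~\ref{main} there is $\Sigma\subset f(E)$ with $\Haus^d(\Sigma)<\infty$ which is a non-degenerate continuum if $d=1$ and a topological $2$-sphere if $d=2$. The set $g(\Sigma)\subset E$ has topological dimension at least $d$, so $\Haus^d(g(\Sigma))>0$ by Szpilrajn's theorem \cite[Chapter VII]{HW}. It remains to show that $\Haus^d(g(\Sigma)\cap Z_f)=0$.

By \eqref{eqqs}, the set $f(B(x,|y-x|))$ lies in $\overline B\big(f(x),\eta_k(1)|f(y)-f(x)|\big)$. So for $x\in Z_f$ we have $|f(y)-f(x)|/|y-x|\to\infty$ as $y\to x$. Given $\eps>0$, the set $\Sigma\cap f(Z_f)$ is therefore covered by the increasing sequence of sets
$$
\Sigma_i=\big\{v\in\Sigma:\ |g(v')-g(v)|\leq\eps|v'-v|\text{ whenever }|v'-v|<1/i\big\}.
$$
Since $\Haus^d(g(\Sigma_i))\leq\eps^d\Haus^d(\Sigma)$ for all $i$, we get $\Haus^d(g(\Sigma)\cap Z_f)\leq\eps^d\Haus^d(\Sigma)$. Now let $\eps\to0$.
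\end{proof}

\end{document}
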